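# A short proof of the classification of positive energy representations of the loop groups of non simply connected Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Toledano Laredo's classification and construction of the irreducible positive energy representations of the loop group of a compact, connected, simple Lie group, including their covariance under $\mathrm{Diff}(S^1)$. Everything is deduced from the simply connected case by Schur's lemma and two computations with reflections.

## 1. Introduction

Every compact, connected, simple Lie group is a quotient $G/Z$, with $G$ simply connected and $Z$ central. Its loops lift to the group of discontinuous loops

$$L_ZG=\{\zeta\in C^\infty(\mathbb R,G)\mid \zeta(\theta+2\pi)\zeta(\theta)^{-1}\in Z\}.$$

The identity component of this group is $LG=C^\infty(S^1,G)$, and $L_ZG/LG\cong Z$. A projective unitary representation has positive energy if the rotations of the circle act compatibly on it, with spectrum bounded below and finite multiplicities.

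For $Z=1$ the irreducible ones are labelled by a level and a highest weight [PS]. Toledano Laredo [TL, Thm. 6.1] showed that in general they are labelled by a level, a commutator map on the integral lattice of $G/Z$, and a $Z$-orbit of highest weights. He determined which triples occur, decomposed the representations under $LG$, and proved that they are covariant under diffeomorphisms.

Our purpose is to give a simpler proof of the whole of this theorem, restated below as Theorem 7.1. The argument of [TL] classifies the central extensions of $L_ZG$, lifts the action of diffeomorphisms to them, shows by a convexity argument that conjugation preserves positive energy, and then applies Mackey's theory. We need none of the first three steps, and of the fourth we keep only induction from a subgroup of finite index. We work with representations whose restriction to $LG$ has finite length, and obtain the action of rotations afterwards.

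Sections 2 and 3 fix notation and state the standard facts about $G$ and $LG$ that we use. No result about $L_ZG$ is assumed. In section 4, one highest weight argument lifts conjugation by $L_ZG$ to the central extension of $LG$ and computes its effect on representations. Section 5 contains the two computations, which give the constraint on the commutator map and the exceptional multiplicity for $\mathrm{PSO}_{4n}$. In section 6 we show that covariance under diffeomorphisms is automatic. The theorem is proved in section 7, and section 8 passes to $L(G/Z)$.

**Remark.** Several ingredients are borrowed.

- The special elements of section 2 and their action on highest weight vectors come from [TL, §4.3]. The Weyl group representatives in Lemma 5.2, and the idea of testing their commutator on a highest weight line, come from [TL, §5].
- The expression of a coroot loop by two reflections is in [PS, Prop. 4.8.1]. The group $\Gamma$ in section 7 is a variant of the one in [PS, Prop. 4.6.9] and [TL, Prop. 3.3.1].
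- The argument of Lemma 6.1 appears at the end of [TL, §6], where it identifies an action already constructed. Here it also produces the action.
- The uses of Schur's lemma in section 7 are standard devices of Clifford theory.

The simplification lies in the two computations and in the order of the argument. Among related works, Wendt [We] uses the classification as given. Freed, Hopkins and Teleman [FHT, Thm. 4] treat all compact groups, starting from a given central extension and expressing the answer through a twisting of the extended affine Weyl group. The exceptional multiplicity has a counterpart in the untwisted stabilisers of conformal field theory [FSS].

## 2. Lattices and the alcove of $G$

Let $T\subset G$ be a maximal torus, $\mathfrak t\subset\mathfrak g$ the Lie algebras, and $W$ the Weyl group. Fix a system of positive roots. Let $\langle\cdot,\cdot\rangle$ be the invariant bilinear form on $\mathfrak g_{\mathbb C}$ for which long roots have squared length 2. It is positive definite on $i\mathfrak t$, which we identify with its dual. The coroot, coweight and weight lattices satisfy $\Lambda_R^\vee\subseteq\Lambda_W^\vee\subseteq\Lambda_W$.

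For $\nu\in\Lambda_W^\vee$ put $\zeta_\nu(\theta)=\exp(-i\theta\nu)$. The map $\nu\mapsto\zeta_\nu(2\pi)$ identifies $\Lambda_W^\vee/\Lambda_R^\vee$ with the centre $Z(G)$. This group is cyclic, except that $Z(\mathrm{Spin}_{4n})\cong\mathbb Z_2\times\mathbb Z_2$ for $n\ge2$. Let $\Lambda_Z^\vee\cong\operatorname{Hom}(\mathbb T,T/Z)$ be the preimage of $Z$. Every element of $L_ZG$ is a product $\gamma\zeta_\nu$ with $\gamma\in LG$ and $\nu\in\Lambda_Z^\vee$. We call its image in $Z$ its *class*.

A *commutator map* is an alternating bicharacter $\omega:\Lambda_Z^\vee\times\Lambda_Z^\vee\to\mathbb T$. It is *compatible* with $\ell\in\mathbb N=\{0,1,2,\dots\}$ if

$$\omega(\beta,\nu)=(-1)^{\ell\langle\beta,\nu\rangle}\qquad(\beta\in\Lambda_R^\vee,\ \nu\in\Lambda_Z^\vee).\tag{2.1}$$

The *fundamental level* $\ell_f$ of $G/Z$ is 1 if some commutator map is compatible with $\ell=1$, and 2 otherwise. Since (2.1) depends only on the parity of $\ell$, it implies $\ell\in\ell_f\mathbb N$.

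Let $C=\{p\in i\mathfrak t\mid 0<\langle\alpha,p\rangle<1\text{ for all positive roots }\alpha\}$. The group $\Lambda_W^\vee\rtimes W$ permutes the alcoves, and its subgroup $\Lambda_R^\vee\rtimes W$ does so simply transitively. The stabiliser of $C$ therefore maps isomorphically onto $Z(G)$ [Bou, Ch. VI, §2.3]. Write $p\mapsto w_zp+\nu_z$ for the element corresponding to $z$. Then

$$z\mu=w_z\mu+\ell\nu_z\tag{2.2}$$

is an action of $Z(G)$ on the level $\ell$ alcove $\mathcal A_\ell=\Lambda_W\cap\ell\overline C$. This is the action that appears in [TL, Thm. 6.1]. A *special element* of class $z$ is a product $\zeta_{\nu_z}\dot w_z$, where $\dot w_z\in G$ normalises $T$ and represents $w_z$.

For each positive root $\alpha$, choose an $\mathfrak{sl}_2$-triple $e_\alpha,f_\alpha,\alpha^\vee$ with $e_\alpha-f_\alpha\in\mathfrak g$. The element $s_\alpha=\exp\frac\pi2(e_\alpha-f_\alpha)$ of $G$ represents the reflection in $\alpha$, and $s_\alpha^2=\exp(\pi i\alpha^\vee)$.

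## 3. The simply connected case

Projective representations are strongly continuous homomorphisms to $PU(\mathcal H)=U(\mathcal H)/\mathbb T$. Two are equivalent if a unitary conjugates one to the other.

Let $\mathcal D$ be the universal cover of $\mathrm{Diff}_+(S^1)$, realised as the diffeomorphisms of $\mathbb R$ with $\phi(\theta+2\pi)=\phi(\theta)+2\pi$. It acts on $L_ZG$ by $\zeta\mapsto\zeta\circ\phi^{-1}$. Let $\tau_t\in\mathcal D$ be translation by $t$, and let $k$ be the exponent of $Z$. Then $\tau_{2\pi k}$ acts trivially, and we put

$$\mathrm{Diff}^k=\mathcal D/\langle\tau_{2\pi k}\rangle\ \supset\ \mathrm{Rot}^k=\mathbb R/2\pi k\mathbb Z.$$

A projective representation of $L_ZG$ has *positive energy* if it extends to $L_ZG\rtimes\mathrm{Rot}^k$, and the action of $\mathrm{Rot}^k$ has a unitary lift containing only non-negative characters, each with finite multiplicity.

### 3.1. The central extension

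The group $LG$ is perfect [PS, Prop. 3.4.1]. Consequently, a unitary which commutes up to scalars with a projective representation of $LG$ commutes with it exactly.

For $\ell\in\mathbb N$ there is a central extension $\widetilde{LG}$ of $LG$ by $\mathbb T$, whose Lie algebra $L\mathfrak g\oplus i\mathbb R$ has cocycle $i\ell\int_0^{2\pi}\langle X,\dot Y\rangle\frac{d\theta}{2\pi}$. The cocycle vanishes on constant loops, so $G$ is canonically a subgroup of $\widetilde{LG}$. The adjoint action of any lift of $\zeta\in LG$ is

$$\sigma_\zeta(X\oplus it)=\zeta X\zeta^{-1}\oplus i\Big(t-\ell\int_0^{2\pi}\langle\zeta^{-1}\dot\zeta,X\rangle\frac{d\theta}{2\pi}\Big).\tag{3.1}$$

See [PS, Ch. 4] for these facts. The Leibniz rule shows that (3.1) defines an action of the whole of $L_{Z(G)}G$ by Lie algebra automorphisms. In all representations of $\widetilde{LG}$, the subgroup $\mathbb T$ acts by scalar multiplication.

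### 3.2. Positive energy representations

Let $L^{\rm pol}\mathfrak g\subset L\mathfrak g$ be the trigonometric polynomials, and put $\widehat{\mathfrak g}=L^{\rm pol}\mathfrak g_{\mathbb C}\oplus\mathbb C$. Let $\mathfrak n_+\subset\widehat{\mathfrak g}$ be spanned by the spaces $\mathfrak t_{\mathbb C}e^{im\theta}$ with $m>0$, together with the spaces $\mathfrak g_\alpha e^{im\theta}$ for which the affine function $\langle\alpha,\cdot\rangle+m$ is positive on $C$. We use the following facts [PS, Ch. 9], [GW1], [Ka, Ch. 9–12], [TL1], [TL2].

For each $\mu\in\mathcal A_\ell$ there is an irreducible unitary representation $(\pi_\mu,\mathcal H_\mu)$ of $\widetilde{LG}$, of positive energy. Its finite energy vectors $\mathcal H_\mu^{\rm fin}$ form the irreducible $\widehat{\mathfrak g}$-module with highest weight $\mu$, generated by a unit vector $v_\mu$ killed by $\mathfrak n_+$. Each $X\in L^{\rm pol}\mathfrak g$ is essentially skew-adjoint on $\mathcal H_\mu^{\rm fin}$ and generates $\pi_\mu(\exp tX)$.

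Distinct pairs $(\ell,\mu)$ give inequivalent projective representations of $LG$. Every positive energy representation of $LG$ is a direct sum of rotation invariant copies of the $\mathcal H_\mu$, for a single $\ell$.

### 3.3. The Segal–Sugawara representation

Each $\mathcal H_\mu$ carries a projective representation $\rho_\mu$ of $\mathcal D$ which intertwines $LG$ and extends the action of rotations. Its cocycle depends only on $\ell$ [GW1], [GW2], [PS, Prop. 13.4.2]. Thus on a finite sum

$$\mathcal H=\bigoplus_{\mu\in\mathcal A_\ell}\mathcal H_\mu\otimes M_\mu,\qquad\dim M_\mu<\infty,\tag{3.2}$$

we have the Segal–Sugawara representation $\rho_0=\bigoplus\rho_\mu\otimes1$. It extends the projective action of $LG$ to $LG\rtimes\mathcal D$, and commutes with the commutant $\bigoplus\operatorname{End}M_\mu$ of $LG$. The translations act by $e^{itL_0}$, where $L_0$ is bounded below and has discrete spectrum with finite multiplicities.

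## 4. The action of $L_ZG$ on representations of $LG$

**Proposition 4.1.** *Let $\zeta\in L_{Z(G)}G$ have class $z$.*

1. *Conjugation by $\zeta$ lifts to a unique automorphism $A_\zeta$ of $\widetilde{LG}$ fixing $\mathbb T$ pointwise. It satisfies $A_\zeta(\exp X)=\exp\sigma_\zeta X$ for $X\in\mathfrak g$.*
2. *For each $\mu\in\mathcal A_\ell$ there is a unitary $U:\mathcal H_\mu\to\mathcal H_{z\mu}$ with $U\pi_\mu(g)U^*=\pi_{z\mu}(A_\zeta g)$ for all $g\in\widetilde{LG}$. If $\zeta$ is special, one may take $Uv_\mu=v_{z\mu}$.*

**Proof.** Two lifts differ by a character of $LG$, so they are equal. For $\zeta\in LG$, conjugation by a lift of $\zeta$ has the required properties. Every element is the product of a loop and a special element, so we may assume that $\zeta=\zeta_\nu\dot w$ is special.

By (3.1), $\sigma_\zeta$ preserves each $\mathfrak t_{\mathbb C}e^{im\theta}$ with $m\neq0$, and maps $\mathfrak g_\alpha e^{im\theta}$ onto $\mathfrak g_{w\alpha}e^{i(m-\langle w\alpha,\nu\rangle)\theta}$. On affine functions this is composition with the inverse of $p\mapsto wp+\nu$, a map which preserves $C$. Hence $\sigma_\zeta\mathfrak n_+=\mathfrak n_+$. Also

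$$\sigma_\zeta h=wh\oplus\big(-\ell\langle\nu,wh\rangle\big)\qquad(h\in\mathfrak t).$$

So for the twisted action $X\mapsto\pi_{z\mu}(\sigma_\zeta X)$ on $\mathcal H^{\rm fin}_{z\mu}$, the vector $v_{z\mu}$ is a highest weight vector of weight $w^{-1}(z\mu-\ell\nu)=\mu$.

An irreducible highest weight module is determined by its highest weight, and its invariant Hermitian form is unique up to scale. There is therefore a unitary $U_\mu:\mathcal H_\mu\to\mathcal H_{z\mu}$, taking $v_\mu$ to $v_{z\mu}$, which intertwines $X$ with $\sigma_\zeta X$ on finite energy vectors. Put $U=\bigoplus U_\mu$ and $\pi=\bigoplus\pi_\mu$, summing over $\mathcal A_\ell$. By essential skew-adjointness,

$$U\pi(\exp X)U^*=\pi(\exp\sigma_\zeta X)\qquad(X\in L^{\rm pol}\mathfrak g).$$

These exponentials generate a dense subgroup of $LG$, because its closure contains $\exp L\mathfrak g$ and $LG$ is connected. Hence $U\pi(\gamma)U^*=\pi(\zeta\gamma\zeta^{-1})$ projectively for all $\gamma\in LG$. For $g$ lying over $\gamma$, define $A_\zeta g$ to be the unique lift of $\zeta\gamma\zeta^{-1}$ with $\pi(A_\zeta g)=U\pi(g)U^*$. This automorphism satisfies (1) and (2). ◇

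By uniqueness, $\zeta\mapsto A_\zeta$ is a homomorphism. Writing $A_\nu$ for $A_{\zeta_\nu}$, we read off from (3.1) that

$$A_\nu(\exp h)=e^{-\ell\langle\nu,h\rangle}\exp h\qquad(h\in\mathfrak t),\tag{4.1}$$

$$A_\nu(s_\alpha)=s_\alpha\qquad\text{if }\langle\alpha,\nu\rangle=0.\tag{4.2}$$

Suppose that $\pi$ is a projective representation of $L_ZG$ whose restriction to $LG$ lifts to $\widetilde{LG}$. If $x$ is a unitary lift of $\pi(\zeta)$, then

$$x\pi(g)x^{-1}=\pi(A_\zeta g)\qquad(g\in\widetilde{LG}),\tag{4.3}$$

since the two sides differ by a character of $LG$. In particular, $x$ carries any copy of $\mathcal H_\mu$ onto a copy of $\mathcal H_{z\mu}$, where $z$ is the class of $\zeta$.

We call $\pi$ *admissible*, of level $\ell$, if its restriction to $LG$ is of the form (3.2). We write $x_\nu$ for a unitary lift of $\pi(\zeta_\nu)$. The commutator map of $\pi$ is

$$\omega(\nu,\nu')=x_\nu x_{\nu'}x_\nu^{-1}x_{\nu'}^{-1}.$$

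## 5. Two commutators

**Proposition 5.1.** *Let $\nu\in\Lambda_W^\vee$ and $\beta\in\Lambda_R^\vee$, and let $u\in\widetilde{LG}$ be a lift of $\zeta_\beta$. Then*

$$A_\nu(u)=(-1)^{\ell\langle\nu,\beta\rangle}u.$$

*Consequently, the commutator map of an admissible representation is compatible with its level.*

**Proof.** The scalar $A_\nu(u)u^{-1}$ is independent of the lift and multiplicative in $\nu$ and $\beta$. We may therefore take $\beta=\alpha^\vee$ with $\alpha$ simple. We may also assume $\langle\alpha,\nu\rangle=1$, since such $\nu$ generate $\Lambda_W^\vee$. Put $s=s_\alpha$ and $\delta=(-1)^{\ell\langle\nu,\alpha^\vee\rangle}$.

In $LG$ we have $\zeta_\nu s\zeta_\nu^{-1}s^{-1}=\zeta_{\alpha^\vee}$, so we may take $u=A_\nu(s)s^{-1}$. By (4.1), $usus=A_\nu(s^2)=\delta s^2$, that is,

$$usu=\delta s.$$

The coweight $2\nu-\alpha^\vee$ is orthogonal to $\alpha$, so (4.2) gives $A_{2\nu}(s)=A_{\alpha^\vee}(s)=usu^{-1}$. Hence

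$$A_\nu(u)=A_{2\nu}(s)A_\nu(s)^{-1}=usu^{-1}\cdot s^{-1}u^{-1}=us\,(usu)^{-1}=\delta u.$$

The last assertion follows from (4.3). ◇

Now let $G=\mathrm{Spin}_{4n}$, $Z=Z(G)$ and $r=2n\ge4$. In an orthonormal basis $\varepsilon_1,\dots,\varepsilon_r$ the roots are $\pm\varepsilon_i\pm\varepsilon_j$, and $\overline C$ is given by $p_1\ge\dots\ge p_{r-1}\ge|p_r|$ and $p_1+p_2\le1$. The classes of $\nu=\varepsilon_1$ and $\nu'=\frac12\sum\varepsilon_i$ generate $Z$.

**Lemma 5.2.** *If $Z$ fixes a point of $\mathcal A_\ell$, then $\ell$ is even. Moreover, there are special elements $a,a'$, in the classes of $\nu,\nu'$, such that in every admissible representation the lifts of $\pi(a)$ and $\pi(a')$ have commutator $\omega(\nu,\nu')$.*

**Proof.** Put

$$s=s_{\varepsilon_1+\varepsilon_r},\qquad s_1=s_{\varepsilon_1-\varepsilon_r},\qquad s_2=\prod_{i=2}^n s_{\varepsilon_i+\varepsilon_{r+1-i}}.$$

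These elements commute, since no sum or difference of two of the roots involved is a root. Let $a=\zeta_\nu ss_1$ and $a'=\zeta_{\nu'}ss_2$. The corresponding affine maps are

$$p\mapsto(1-p_1,p_2,\dots,p_{r-1},-p_r),\qquad p\mapsto(\tfrac12-p_r,\dots,\tfrac12-p_1).$$

Both preserve $C$, so $a$ and $a'$ are special. A weight $\lambda\in\mathcal A_\ell$ fixed by the class of $a$ has $\lambda_r=0$ and $2\lambda_1=\ell$. The coordinates of a weight are congruent modulo $\mathbb Z$, so $\ell$ is even.

Write $x=x_\nu$, $x'=x_{\nu'}$ and $y=x^{-1}x'$, and identify elements of $G$ with their images under $\pi$. By (4.2) and (4.3), $s_1$ commutes with $x'$, $s_2$ with $x$, and $s$ with $y$. Therefore

$$(xss_1)(x'ss_2)=xsx'\cdot ss_1s_2=xs\cdot xy\cdot ss_1s_2,$$

$$(x'ss_2)(xss_1)=x'sx\cdot ss_1s_2=xs\cdot yx\cdot ss_1s_2.$$

The claim follows because $xy=\omega(\nu,\nu')\,yx$. ◇

## 6. The action of diffeomorphisms

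**Lemma 6.1.** *On a finite sum (3.2), $\rho_0$ is the only projective representation $\rho$ of $\mathcal D$ such that $\rho(\phi)\pi(\gamma)\rho(\phi)^{-1}=\pi(\gamma\circ\phi^{-1})$ for all $\gamma\in LG$.*

**Proof.** The operator $\rho_0(\phi)^{-1}\rho(\phi)$ commutes with $LG$, and hence with $\rho_0$. It therefore defines a continuous homomorphism from $\mathcal D$ to the compact Lie group $\big(\prod U(M_\mu)\big)/\mathbb T$.

Such a homomorphism kills the universal cover of $\mathrm{PSL}_2(\mathbb R)$, because $\mathfrak{sl}_2(\mathbb R)$ is simple and non-compact. In particular it kills all translations, so it descends to $\mathrm{Diff}_+(S^1)$ with non-trivial kernel. That group is simple [He], so the homomorphism is trivial. ◇

**Proposition 6.2.** *Every admissible representation $\pi$ of $L_ZG$ satisfies*

$$\rho_0(\phi)\pi(\zeta)\rho_0(\phi)^{-1}=\pi(\zeta\circ\phi^{-1})\qquad(\zeta\in L_ZG,\ \phi\in\mathcal D).\tag{6.1}$$

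*If $\pi$ is irreducible, then $\rho_0$ factors through $\mathrm{Diff}^k$ and $\pi$ has positive energy.*

**Proof.** Let $\Pi$ be the projective representation of $LG\rtimes\mathcal D$ given by $\pi$ and $\rho_0$. This group is normal in $L_ZG\rtimes\mathcal D$. Thus $g\mapsto\pi(\zeta)\Pi(\zeta^{-1}g\zeta)\pi(\zeta)^{-1}$ is another projective representation of it, which agrees with $\pi$ on $LG$. Its value at $\phi$ is $\pi(\zeta\circ\phi^{-1})\rho_0(\phi)\pi(\zeta)^{-1}$. By Lemma 6.1 this equals $\rho_0(\phi)$, which proves (6.1).

The unitary $\Theta=e^{2\pi iL_0}$ commutes with $\widetilde{LG}$. Fix $\nu\in\Lambda_Z^\vee$, and put $x=x_\nu$ and $y=\pi(\exp2\pi i\nu)$. Since $k\nu\in\Lambda_R^\vee$, we have $y^k=1$ and $x^k\in\pi(\widetilde{LG})$. By (6.1) and (4.1),

$$\Theta x\Theta^{-1}=c\,yx,\qquad xyx^{-1}=e^{-2\pi i\ell\langle\nu,\nu\rangle}y$$

for some $c\in\mathbb T$. Raising the first relation to the power $k$ gives

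$$x^k=(c\,yx)^k=c^k\,(-1)^{(k-1)\ell\langle k\nu,\nu\rangle}\,x^k.$$

By Proposition 5.1, $(-1)^{\ell\langle k\nu,\nu\rangle}=\omega(k\nu,\nu)=1$. Hence $c^k=1$, and $\Theta^kx\Theta^{-k}=c^ky^kx=x$.

If $\pi$ is irreducible, $\Theta^k$ is therefore a scalar. The spectrum of $L_0$ then lies in one coset of $\frac1k\mathbb Z$, and subtracting its minimum gives a positive energy action of $\mathrm{Rot}^k$. ◇

## 7. Positive energy representations of $L_ZG$

In the following statement, irreducibility may refer either to $L_ZG$ or to $L_ZG\rtimes\mathrm{Rot}^k$. The proof shows that the two notions agree.

**Theorem 7.1** (Toledano Laredo). *Let $(\pi,\mathcal H)$ be an irreducible positive energy representation of $L_ZG$.*

1. *Its restriction to $LG$ has positive energy and level $\ell\in\ell_f\mathbb N$, and its commutator map $\omega$ satisfies (2.1). For some $\lambda\in\mathcal A_\ell$,*
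$$\mathcal H\cong\bigoplus_{\mu\in Z\lambda}\mathcal H_\mu\otimes\mathbb C^{m_\lambda}\quad\text{as an }LG\text{-module}.$$
2. *The action of $\mathrm{Rot}^k$ has exactly one extension to a projective representation $\rho$ of $\mathrm{Diff}^k$ with $\rho(\phi)\pi(\zeta)\rho(\phi)^{-1}=\pi(\zeta\circ\phi^{-1})$. It is the Segal–Sugawara representation of the $LG$-module $\mathcal H$.*
3. *One has $m_\lambda=2$ if $G/Z=\mathrm{PSO}_{4n}$, $Z\lambda=\{\lambda\}$, $\ell$ is even, and $\omega$ is pulled back from the non-trivial alternating form on $Z\cong\mathbb Z_2\times\mathbb Z_2$. In every other case $m_\lambda=1$.*
4. *The triple $(\ell,\omega,Z\lambda)$ determines $\pi$ up to equivalence.*
5. *Every triple consisting of $\ell\in\ell_f\mathbb N$, a commutator map satisfying (2.1), and a $Z$-orbit in $\mathcal A_\ell$ arises in this way.*

**Proof.** At first we assume only irreducibility under $L_ZG\rtimes\mathrm{Rot}^k$. Let $R_t$ be the unitary action of $\mathrm{Rot}^k$.

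**(1)** The operator $R_{2\pi}$ has finite order and commutes with $LG$. After multiplying $R$ by a character, any one of its eigenspaces is a positive energy representation of $LG$. So $\mathcal H$ contains a rotation invariant copy $V$ of some $\mathcal H_\lambda$, of some level $\ell$. Lift $\pi|_{LG}$ to $\widetilde{LG}$ by requiring it to act on $V$ as $\pi_\lambda$.

The subspace $\pi(\zeta)V$ depends only on the class $z$ of $\zeta$, and is a copy of $\mathcal H_{z\lambda}$ by (4.3). It is rotation invariant because $LG\rtimes\mathrm{Rot}^k$ is normal in $L_ZG\rtimes\mathrm{Rot}^k$. These finitely many subspaces therefore span a dense subspace of $\mathcal H$.

By Schur's lemma, adjoining an irreducible submodule to a closed submodule adds either nothing or one orthogonal copy of it. Hence $\pi$ is admissible, and its constituents are the $\mathcal H_\mu$ with $\mu\in Z\lambda$. They have equal multiplicities, since $L_ZG$ permutes the isotypic components transitively. Proposition 5.1 gives (2.1), and hence $\ell\in\ell_f\mathbb N$.

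**(2)** By (6.1), $D_t=e^{-itL_0}R_t$ commutes with $\pi(L_ZG)$ up to a character $\chi_t$. This character is trivial on $LG$, so it is a character of $Z$, and $D_t$ lies in the commutant of $LG$. Thus $D_t$ commutes with $\rho_0$, and is a one-parameter group commuting with $R$. It follows that $\chi_t=(\chi_{t/k})^k=1$, so $D_t$ is a scalar by Schur's lemma.

Rotations therefore act through $\rho_0$. Since $\rho_0$ preserves every closed $LG$-submodule, $\mathcal H$ is irreducible under $L_ZG$. Now Proposition 6.2 shows that $\rho_0$ is an extension of the required kind, and Lemma 6.1 shows that it is the only one.

**(3)** Let $Y\subseteq Z$ be the stabiliser of $\lambda$, and let $\mathcal H_\lambda\otimes M$ be the isotypic component of type $\lambda$. Let $a$ be a special element with class in $Y$. By Proposition 4.1, (4.3) and Schur's lemma, a lift of $\pi(a)$ acts on this component as $U\otimes V_a$, with $Uv_\lambda=v_\lambda$.

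Choose special elements whose classes generate $Y$. The corresponding unitaries $V_a$ act irreducibly on $M$. Indeed, if they preserve $M'\subseteq M$, then $\mathcal H_\lambda\otimes M'$ is invariant under $L_YG$. Its translates, one for each coset of $Y$ in $Z$, lie in distinct isotypic components and add up to an $L_ZG$-submodule. So $M'$ is $0$ or $M$.

If $Y$ is cyclic, a single unitary acts irreducibly on $M$, and $\dim M=1$.

Otherwise $Y=Z=Z(\mathrm{Spin}_{4n})$, and $\ell$ is even by Lemma 5.2. By (2.1), $\omega$ then descends to $Z$. In the notation of that lemma, $\omega(\nu,\nu')=\pm1$, with the sign $-1$ exactly for the non-trivial form. Restricting the commutator in the lemma to $v_\lambda\otimes M$ gives

$$V_aV_{a'}=\omega(\nu,\nu')V_{a'}V_a.$$

If the sign is $+1$, then $\dim M=1$. If it is $-1$, then $V_{a'}^2$ is a scalar by Schur's lemma. An eigenvector of $V_a$ and its image under $V_{a'}$ have opposite eigenvalues and span an invariant plane, so $\dim M=2$.

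**(4)** Let $(\pi',\mathcal H')$ have the same triple, and let $x'_\nu$ lift $\pi'(\zeta_\nu)$. The space $E=\operatorname{Hom}_{\widetilde{LG}}(\mathcal H,\mathcal H')$ is finite-dimensional and non-zero. By (4.3), the operators

$$S\longmapsto x'_\nu Sx_\nu^{-1}\qquad(\nu\in\Lambda_Z^\vee)$$

preserve $E$. They commute with one another because $\pi$ and $\pi'$ have the same commutator map. So they have a common eigenvector $S$, whose eigenvalues lie in $\mathbb T$ because the operators preserve the norm.

Then $S^*S$ and $SS^*$ commute with $L_ZG$, so a multiple of $S$ is unitary. It is an equivalence between $\pi$ and $\pi'$. By (2), it also intertwines the actions of $\mathrm{Diff}^k$.

**(5)** Choose a basis $e_i$ of $\Lambda_Z^\vee$. Let $b$ be the bicharacter with $b(e_i,e_j)=\omega(e_i,e_j)$ for $i>j$ and $b(e_i,e_j)=1$ otherwise, so that $b(\nu,\nu')/b(\nu',\nu)=\omega(\nu,\nu')$. Make $\Gamma=\widetilde{LG}\times\Lambda_Z^\vee$ into a group by

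$$(g,\nu)(g',\nu')=\big(b(\nu,\nu')\,gA_\nu(g'),\ \nu+\nu'\big).$$

The elements $\hat\nu=(1,\nu)$ have commutator $\omega$ and act on $\widetilde{LG}$ by $A_\nu$. Let $q:\Gamma\to L_ZG$ be the surjective homomorphism which extends $\widetilde{LG}\to LG$ and sends $\hat\nu$ to $\zeta_\nu$. Its kernel $N$ consists of the elements $u^{-1}\hat\beta$, where $\beta\in\Lambda_R^\vee$ and $u$ lifts $\zeta_\beta$.

Such an element commutes with $\widetilde{LG}$, because $A_\beta$ is conjugation by $u$. It commutes with each $\hat\nu$ by Proposition 5.1 and (2.1). Thus $N$ is central, and $N\cap\widetilde{LG}=\mathbb T$.

Since $\mathbb T$ is divisible, its identity character extends to a character $\chi$ of $N$. Extend $\pi_\lambda$ to $\widetilde{LG}\cdot N=q^{-1}(LG)$ by $\chi$, and induce from this subgroup of index $|Z|$ to $\Gamma$. As $N$ acts by scalars, we obtain a projective representation of $L_ZG$ with commutator map $\omega$.

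By Proposition 4.1, its restriction to $\widetilde{LG}$ is $\bigoplus_{z\in Z}\mathcal H_{z\lambda}$. It is therefore strongly continuous, $LG$ being open in $L_ZG$, and admissible. Its commutant is finite-dimensional, so it has an irreducible summand. This summand has positive energy by Proposition 6.2, and its triple is $(\ell,\omega,Z\lambda)$. ◇

## 8. Positive energy representations of $L(G/Z)$

The *basic level* $\ell_b$ is the least positive integer for which $\ell_b\langle\cdot,\cdot\rangle$ is integral on $\Lambda_Z^\vee$. The representations of $L(G/Z)=L_ZG/Z$ are singled out as in [TL, Cor. 7.3].

**Corollary 8.1.** *An irreducible positive energy representation of $L_ZG$ of level $\ell$ descends to $L(G/Z)$ exactly when $\ell_b$ divides $\ell$.*

**Proof.** It descends exactly when $\pi(\exp2\pi i\nu')$ is a scalar for all $\nu'\in\Lambda_Z^\vee$. This operator commutes with $LG$, and by (4.1) its commutator with $x_\nu$ is $e^{\pm2\pi i\ell\langle\nu,\nu'\rangle}$. The claim follows from Schur's lemma. ◇
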